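\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Non-uniqueness in Calder\'on's problem for elliptic systems
with different principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the determination of a matrix potential by the
Dirichlet-to-Neumann map for a weakly coupled elliptic system whose
equations have different, known principal parts. Imanuvilov and
Yamamoto proved uniqueness in two dimensions when all the principal parts
are the Laplacian, and left the general case open. We show that uniqueness
fails, even with data on the whole boundary. In the counterexample the
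metrics are smooth and uniformly close to the Euclidean one, and the
potentials are real, smooth, compactly supported and as small as we wish.
In particular, products of solutions are not complete. The construction
also gives strongly elliptic counterexamples in every higher dimension.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and let
$g_1,\dots,g_N$ be smooth Riemannian metrics on $\overline\Omega$. For
$u=(u_1,\dots,u_N)^t$ and an $N\times N$ matrix potential $V$, we consider
\begin{equation}\label{sys}
Pu+Vu=0\quad\mbox{in }\Omega,\qquad
Pu=(\Delta_{g_1}u_1,\dots,\Delta_{g_N}u_N)^t.
\end{equation}
Such a system describes several species which diffuse according to
different anisotropic laws and are converted into each other. All our
operators coincide with $\Delta$ near $\partial\Omega$. Thus, when the
Dirichlet problem is uniquely solvable, the Dirichlet-to-Neumann map is
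$$
\Lambda(V):H^{\frac12}(\partial\Omega)\to H^{-\frac12}(\partial\Omega),
\qquad u|_{\partial\Omega}\mapsto\partial_\nu u|_{\partial\Omega}.
$$
{\bf Inverse boundary value problem.} {\it The operator $P$ being known,
does $\Lambda(V)$ determine $V$?}

\medskip
{\bf Existing results on the uniqueness.}\\
{\bf Case of one principal part.} For a single Euclidean equation the
answer is affirmative by Sylvester and Uhlmann \cite{SU} for $n\ge3$, and
by Bukhgeim \cite{Bu} for $n=2$. Imanuvilov, Uhlmann and Yamamoto
\cite{IUY} proved the planar result with data on any subboundary. For
systems we refer to Eskin \cite{E} and Ceki\'c \cite{Ce} for $n\ge3$, and to
Novikov and Santacesaria \cite{NS}, Albin, Guillarmou, Tzou and Uhlmann
\cite{AGTU} and Imanuvilov and Yamamoto \cite{IY1} for $n=2$. The last paper
determines a smooth, not necessarily symmetric, matrix potential from any
subboundary.

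Recently the smooth anisotropic problem was solved in \cite{O1}.
C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} then proved, for
every $n\ge2$ and every smooth metric, that a scalar potential is determined
and that products of solutions of two Schr\"odinger equations are complete.
In their theorem the lower order terms of the two equations may differ, but
the metric is the same.\\
{\bf Case of different principal parts.} Isakov \cite{I} gave conditions for
the completeness of products when the principal parts have constant
coefficients. In \cite[Section 4]{IY}, Imanuvilov and Yamamoto pointed out
that the construction of complex geometric optics solutions breaks down for
planar systems with different principal parts, and stated Calder\'on's problem
for such systems as open. We know of no later work which settles it.\\
{\bf Counterexamples.} Uniqueness fails for bounded measurable conductivities
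in three dimensions \cite{O2}, and for some problems with an unknown metric
and a fixed non-zero frequency or potential \cite{DHKN,DEHKN}. In those
examples it is the leading coefficient that varies.

\medskip
The purposes of this article are\\
(i) to answer the question of \cite{IY} in the negative: for $n=2$ and
$N\ge7$ we construct a whole line of smooth potentials with one
Dirichlet-to-Neumann map (Theorem \ref{T1});\\
(ii) to deduce that products of solutions of a smooth weakly coupled system
and of its adjoint need not be complete (Corollary \ref{C1});\\
(iii) to obtain the same non-uniqueness for $n\ge3$, for a strongly elliptic
principal part close to the Laplacian (Theorem \ref{T2}).

\medskip
{\bf Key to the proof.}
\begin{itemize}
\item We take rotation invariant coefficients and set $t=-\log|x|$. The problem
reduces to finding $Q(t)$ and $f(t)\not\equiv0$ such that
$\int f\psi e^{-\lambda kt}dt=0$ for every frequency $k$ and every regular
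solution $\psi$ of an ordinary differential system with potential $Q$.
\item If $f$ could depend polynomially on $k$, there would be such an $f$ for
$Q=0$. We imitate this dependence by the interaction of fast oscillations in
$f$ with fast oscillations in two rows of $Q$.
\item The error is holomorphic in $k$ in certain sectors, and we remove it
exactly by means of the other four rows of $Q$. Here the difference between the
metrics is used: the linearized equation contains Laplace transforms along
two distinct complex directions.
\end{itemize}
Fast oscillations accumulating at a hypersurface are a classical device in
counterexamples to unique continuation \cite{Pl}. The sectorial solutions and
jump relations of Section 4 are modelled on those of Beals and Coifman
\cite{BC}.

The article is organized as follows.
\begin{itemize}
\item \S2. Main results and reduction to ordinary differential equations.
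\item \S3. Construction of the oscillating coefficients.
\item \S4. Proof of the key proposition.
\item \S5. Appendix.
\end{itemize}

{\bf Notations.} We fix $0<b\le1$, $1<\lambda\le2$ and an integer $m\ge8$,
and set
$$
J=\mathrm{diag}(b,b,b,-b,-b,-b),\quad A=\lambda-iJ,\quad
\mu_\pm=1\pm ib,\quad T=\frac\pi b+2 .
$$
The subscripts $+$ and $-$ denote the first three and the last three components
of a vector in $\C^6$, and $Q_{\pm\pm},Q_{\pm\mp}$ are the corresponding blocks
of a matrix. We write $e_j$ for the standard row vectors,
$d=(1,i,0,1,i,0)$ and $\langle k\rangle=1+|k|$. By $H^s_T$ we denote the space of
functions in $H^s(\R)$ supported in $[0,T]$. The constants $c,C>0$ may depend on
$b,\lambda,m$ and on their subscripts. They do not depend on the parameters
$k,\tau,\ell$ used below.

\section{Main results and reduction to ordinary differential equations}

\begin{theorem}\label{T1}
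Let $n=2$, $N\ge7$ and $\varepsilon>0$. There exist smooth metrics
$g_1,\dots,g_N$, Euclidean near $\partial\Omega$, and
$V,W\in C_0^\infty(\Omega;\R^{N\times N})$ with $W\not\equiv0$ and
$$
\max_j\|g_j-I\|_{C^0}+\|V\|_{C^m}+\|W\|_{C^m}<\varepsilon,
$$
such that for every $s\in\C$ the Dirichlet problem for $P+V+sW$ is uniquely
solvable and
$$
\Lambda(V+sW)=\Lambda(V).
$$
\end{theorem}

\begin{corollary}\label{C1}
For these $P,V,W$ we have $\int_\Omega v^tWu\,dx=0$ whenever $(P+V)u=0$ and
$(P+V^t)v=0$ in $\Omega$.
\end{corollary}

\begin{theorem}\label{T2}
Let $n\ge3$ and $\varepsilon>0$. There exist $N$ and a formally self-adjoint
second order $N\times N$ operator $P$ with smooth complex coefficients such that
$P=\Delta$ near $\partial\Omega$, the principal coefficients of $P-\Delta$ are
bounded by $\varepsilon$, and the assertions of Theorem \ref{T1} concerning $V$
and $W$ hold.
\end{theorem}

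{\bf Remark 1.} {\it No gauge transformation is behind Theorem \ref{T1}. Let
$(P+V_1)G=G(P+V_2)$ with a smooth matrix $G$ equal to $I$ on $\partial\Omega$.
The second order terms give $g_j=g_l$ where $G_{jl}\ne0$, and the first order
terms then give $\nabla G_{jl}=0$ there. Hence $G=I$. Moreover (\ref{sys}) has
the unique continuation property, since its equations admit common Carleman
weights.}

{\bf Remark 2.} {\it Our potentials are not symmetric, and the principal part
in Theorem \ref{T2} is not diagonal. We do not settle the problem for
(\ref{sys}) with symmetric potentials, with $2\le N\le6$, or with $n\ge3$.}

\medskip
For a $6\times6$ matrix $Q(t)$ supported in $[0,T]$, consider
\begin{equation}\label{ode}
(\partial_t-ikJ)^2\psi-k^2\psi=Q\psi .
\end{equation}
For $\re k\ge0$ we call a solution {\it regular} if
$(\partial_t-ikJ+k)\psi=0$ at $t=T$. The regular solutions form a space of
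dimension six. Both theorems rest on the following result.

\begin{proposition}\label{key}
For every $\varepsilon>0$ there exist a real $6\times6$ matrix $Q$ and a real row
vector $f\not\equiv0$, both in $C^\infty(\R)$ and supported in $[0,T]$, such that
$\|Q\|_{H^m}<\varepsilon$ and
\begin{equation}\label{mom}
\int f(t)\psi(t)e^{-\lambda kt}dt=0
\end{equation}
for all $k=0,1,2,\dots$ and all regular solutions $\psi$ to (\ref{ode}).
\end{proposition}

{\bf Proof of Theorems \ref{T1}, \ref{T2} and Corollary \ref{C1}.}
After a translation and a dilation, $\Omega$ contains the closure of
$B=\{|x|<e\}$. We set $t=-\log|x|$. For $n=2$ let $\mathcal D=i\partial_\theta$,
where $\theta$ is the polar angle. For $n\ge3$ let
$$
\mathcal D=\sum_{j<l}\gamma_j\gamma_l(x_j\partial_l-x_l\partial_j)-\frac{n-2}2,
$$
where the $\gamma_j$ are Hermitian matrices with
$\gamma_j\gamma_l+\gamma_l\gamma_j=2\delta_{jl}$. In this case each of the seven
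unknowns below takes values in the space on which the $\gamma_j$ act. The
operator $\mathcal D$ is self-adjoint on the unit sphere and satisfies
$\mathcal D^2=-\Delta_{\mathbb S^{n-1}}+(n-2)^2/4$ (see \cite{DSS}). Hence it has
an orthonormal basis of eigenfunctions, with eigenvalues in $\frac12\mathbb Z$.

Choose $\chi\in C_0^\infty(-1,2T+1)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,2T]$.
We set $a_j=1$, $b_j=J_{jj}\chi$ for $j\le6$, and $a_7=1+(\lambda-1)\chi$,
$b_7=0$. Let $P=\mathrm{diag}(P_1,\dots,P_7)$, where
$$
P_j=|x|^{-\frac{n+2}2}\big\{(\partial_t-ib_j\mathcal D)a_j^{-1}
(\partial_t-ib_j\mathcal D)-a_j\mathcal D^2\big\}|x|^{\frac{n-2}2}.
$$
Then $P_j=\Delta$ where $\chi=0$, in particular near the origin and outside $B$.
The principal coefficients of $P_j-\Delta$ are $O(b+\lambda-1)$, so they are small
for a suitable choice of $b$ and $\lambda$. For $n=2$ we have $P_j=\Delta_{g_j}$ with
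$$
g_j=|x|^2\{a_jdt^2+a_j^{-1}(d\theta-b_jdt)^2\},\qquad \det g_j=1
\mbox{ in Cartesian coordinates}.
$$
The operator $-P_j$ is formally self-adjoint, and its quadratic form is
$$
\int\big(a_j^{-1}|(\partial_t-ib_j\mathcal D)\widetilde u|^2
+a_j|\mathcal D\widetilde u|^2\big)dt\,d\omega\ge c\|\nabla u\|^2_{L^2},
\qquad\widetilde u=|x|^{\frac{n-2}2}u .
$$

Take $Q,f$ from Proposition \ref{key} with $m+1$ in place of $m$, and set
$\widetilde Q(t)=\frac14Q(t/2)$, $\widetilde f(t)=f(t/2)$. By rescaling, and by complex
conjugation for $k<0$, we have for every $k\in\frac12\mathbb Z$
\begin{equation}\label{mom2}
\int\widetilde f\psi e^{-\lambda|k|t}dt=0
\end{equation}
if $\psi$ solves (\ref{ode}) with potential $\widetilde Q$ on $[0,2T]$ and
$(\partial_t-ikJ+|k|)\psi(2T)=0$. We define
$$
V=-|x|^{-2}\begin{pmatrix}\widetilde Q&0\\0&0\end{pmatrix},\qquad
W=|x|^{-2}\begin{pmatrix}0&0\\\widetilde f&0\end{pmatrix}.
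$$
These are as small as we wish in $C^m$, since $f$ may be multiplied by a constant.
The Dirichlet problem for $P+V$ is coercive. That for $P+V+sW$ is then uniquely
solvable, because the system is block triangular.

Let $(P+V)u=0$, and write $u'=(u_1,\dots,u_6)^t$. Let $w\in H^1_0(B)$ solve
$P_7w=|x|^{-2}\widetilde fu'$. Fix an eigenfunction of $\mathcal D$ with eigenvalue
$k$, and let $\psi(t)$ and $w_k(t)$ be the corresponding Fourier coefficients of
$|x|^{(n-2)/2}u'$ and $|x|^{(n-2)/2}w$. Both are bounded as $t\to\infty$. Hence for
$t\ge2T$ the component $\psi_j$ is a multiple of $\exp(-|k|t+ik\int_0^tb_j)$, so that
(\ref{mom2}) applies. Similarly $w_k$ is a multiple of $h=\exp(-|k|\int_0^ta_7)$
for $t\ge2T$. We have
$$
(a_7^{-1}w_k')'-a_7k^2w_k=\widetilde f\psi,\qquad w_k(-1)=0,
$$
and $h$ solves the homogeneous equation. Multiplying by $h$ and using
(\ref{mom2}), we obtain $w_k'(-1)=0$. Therefore $w=0$ for $|x|\ge1$, and we extend
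$w$ by zero to $\Omega$.

Now $(u',u_7-sw)$ solves the system with potential $V+sW$ and has the same Cauchy
data as $u$. This proves both theorems; for $n=2$ and $N>7$ we add uncoupled Laplace
equations. Finally $Wu=(P+V)(we_7^t)$, and Corollary \ref{C1} follows on integrating
by parts. $\blacksquare$

\section{Construction of the oscillating coefficients}

The substitution $y=e^{-\lambda kt}\psi$ transforms (\ref{ode}) into
$$
L(k)y:=(\partial_t+kA)^2y-k^2y-Qy=0 .
$$
With $c_0=b/2$ we set
$$
\mathcal B_k(y)=d\{y'(0)+k(A+1)y(0)\},\qquad
\|y\|_k=\sup_{0\le t\le2}e^{c_0|k|t}\big(|y|+\langle k\rangle^{-1}|y'|\big).
$$
For a large parameter $\tau$ we introduce the entire function
$$
\Pi(k)=\prod_{j=0}^\infty\Big(1+\frac k{\kappa_j}\Big),\qquad\kappa_j=\tau2^{j^2}.
$$
Its properties are collected in Proposition \ref{Pi} in Section 5. Let
$\mathcal U$ be the set of real matrices $U\in H^m_T$ whose third and sixth rows
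vanish and which satisfy $\|U\|_{H^m}\le\delta_0$, with $\delta_0$ small and fixed.

\begin{proposition}\label{source}
For every large $\tau$ there exists a real matrix $Q^0\in C^\infty(\R)$ supported in
$[0,4]$, with non-zero entries only in the third and sixth rows and with
$\|Q^0\|_{H^m}\le C/\tau$, for which the following holds. To every
$U\in\mathcal U$ there corresponds a real row vector $f\in C^\infty(\R)$ supported in
$[0,1]$ such that, for $Q=Q^0+U$:\\
{\bf A)} if $\re k\ge0$ and $L(k)y=0$, then for every $p\ge0$
\begin{equation}\label{main}
\Big|\Pi(k)\int fy\,dt-k\mathcal B_k(y)\Big|
\le C_p\tau^{-\frac12}\langle k\rangle^{-p}\|y\|_k,
\end{equation}
with $C_p$ independent of $U$;\\
{\bf B)} the identity (\ref{mom}) holds for $k=0$;\\
{\bf C)} the map $U\mapsto f$ is continuous from the $C^{m-1}$ norm to the $C^0$ norm.
\end{proposition}

{\bf Proof.} For $\ell\ge1$ and $j=1,\dots,6$ we set
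$$
\sigma_\ell=\tau16^{\ell^{9/8}},\quad
\epsilon_\ell=\tau^{-m-1}2^{-\ell^{5/4}},\quad
\omega_{\ell j}=j\sigma_\ell,\quad I_\ell=[2^{-\ell-2},2^{-\ell+2}].
$$
Note that $\sigma_{\ell+1}\ge16\sigma_\ell$. Choose
$\widetilde\phi\in C_0^\infty(\frac18,8)$ equal to one on $[\frac14,4]$, and define
\begin{equation}\label{Q0}
Q^0_{\nu j}(t)=\sum_{\ell\ge1}2\epsilon_\ell\,\widetilde\phi(2^\ell t)
\cos(\omega_{\ell j}t),\qquad\nu\in\{3,6\}.
\end{equation}
Since $\sum_\ell\epsilon_\ell\sigma_\ell^p\le C_p\tau^{p-m-1}$ for all $p$, the matrix
$Q^0$ has the stated properties. In particular $Q$ is bounded in $C^7$.

\medskip
{\bf Step 1. A density which is polynomial in $k$.} Let the row vector $z(t,\zeta)$ solve
$$
z''-2\zeta z'A+\zeta^2z(A^2-1)=zQ,\qquad z(0)=d,\quad z'(0)=\zeta d(A-1).
$$
It is entire in $\zeta$. The characteristic roots of the left-hand side are
$\zeta(A_{jj}\pm1)$, and $\re(A_{jj}\pm1)>0$ because $\lambda>1$. By Gronwall's
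inequality there is $\delta>0$ such that, for $|\zeta|\ge1$, $0\le t\le1$ and $p\le8$,
\begin{equation}\label{z}
|\partial_t^pz|\le C|\zeta|^pe^{C|\zeta|t},\qquad
|\partial_t^pz|\le C|\zeta|^pe^{-c|\zeta|t}\quad\mbox{if }|\arg(-\zeta)|\le\delta .
\end{equation}
The function $\mathcal W=zy'-z'y+2\zeta zAy$ satisfies
$\mathcal W(0)=\mathcal B_\zeta(y)$ and
$$
\mathcal W'=zL(\zeta)y=(\zeta-k)z\{2Ay'+(k+\zeta)(A^2-1)y\}.
$$
Let $\chi_1$ be smooth, equal to one for $t\le\frac14$ and to zero for $t\ge\frac12$. Then
$$
\frac{\mathcal B_\zeta(y)}{k-\zeta}=\int_0^1\chi_1z\{2Ay'+(k+\zeta)(A^2-1)y\}dt
-\frac1{k-\zeta}\int_0^1\chi_1'\mathcal W\,dt .
$$
We integrate this identity against $d\zeta/(2\pi i\,\Pi(\zeta))$ over the positively
oriented boundary $\Gamma$ of $\{|\zeta|>\tau/2,\ |\arg(-\zeta)|<\delta\}$. This region
contains all the zeros of $\Pi$. By the residue theorem in its complement, the
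left-hand side gives $\mathcal B_k(y)/\Pi(k)$. Since $1/\Pi$ is bounded on $\Gamma$,
(\ref{z}) shows that the last term contributes
$O(\tau^{-1}e^{-c|k|}\|y\|_k)$. We set
$$
Z_l(t)=\frac1{2\pi i}\int_\Gamma\frac{\zeta^lz(t,\zeta)}{\Pi(\zeta)}d\zeta,\qquad l=0,1.
$$
Deform $\Gamma$ into the arc $|\zeta|=1/t$, $|\arg\zeta|\le\pi-\delta$, together with
the two rays $|\zeta|\ge1/t$, $|\arg\zeta|=\pi-\delta$. Then (\ref{z}) and
(\ref{Pi1}) give
\begin{equation}\label{Z}
|\partial_t^pZ_l(t)|\le Ct^{-p-2}/\Pi(1/t),\qquad0<t\le1,\quad p\le8 .
\end{equation}
So there is no boundary term when we integrate by parts, and
\begin{equation}\label{H}
\frac{k\mathcal B_k(y)}{\Pi(k)}=\int_0^1(kH_1+k^2H_2)y\,dt
+O(\tau^{-1}e^{-c|k|}\|y\|_k),
\end{equation}
where $H_1=\chi_1Z_1(A^2-1)-2(\chi_1Z_0)'A$ and $H_2=\chi_1Z_0(A^2-1)$.

\medskip
{\bf Step 2. Definition of $f$.} Take a dyadic partition of unity
$\phi_\ell(t)=\phi(2^\ell t)$, $\ell\ge1$, on $(0,\frac12]$, with
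$\mathrm{supp}\,\phi\subset[\frac12,2]$. By (\ref{Z}),
$$
\|\phi_\ell H_i\|_{C^7}\le Ch_\ell,\qquad h_\ell:=2^{10\ell}/\Pi(2^{\ell-1}).
$$
Fix a real mollifier $\rho\in C_0^\infty(-1,1)$ with $|\rho^{(p)}|\le(Cp^2)^p$ for
$p\ge1$. Let $H_i^\ell$ be the mollification of $\phi_\ell H_i$ by $\rho$ at scale
$\sigma_\ell^{-1/2}$. It is supported in $I_\ell\cap[0,1]$, and
\begin{equation}\label{moll}
|H_i^\ell-\phi_\ell H_i|\le C\sigma_\ell^{-\frac12}h_\ell .
\end{equation}

We now fix $\ell$ and write $\sigma,\epsilon,\omega_j$ for
$\sigma_\ell,\epsilon_\ell,\omega_{\ell j}$. For $\nu\in\{3,6\}$ set $A_\nu=A_{\nu\nu}$,
$D_\nu=\partial_t-kA_\nu$ and
$$
S_{n,\nu}=(-1)^n\sum_{l=0}^n(D_\nu+k)^l(D_\nu-k)^{n-l}.
$$
Thus $S_{0,\nu}=1$, $S_{1,\nu}=-2D_\nu$ and $S_{2,\nu}=3D_\nu^2+k^2$. We look for
{\it real} functions $a^0_j,a^1_{\nu j},a^2_{\nu j}$ of $t$ such that, for all $k$,
\begin{equation}\label{amp}
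a_j^0+\sum_\nu\big(S_{1,\nu}a^1_{\nu j}+S_{2,\nu}a^2_{\nu j}\big)
=(kH_1^\ell+k^2H_2^\ell)_j .
\end{equation}
The coefficient of $k^2$ on the left is $\sum_\nu(3A_\nu^2+1)a^2_{\nu j}$, and that of
$k$ is $\sum_\nu A_\nu(2a^1_{\nu j}-6\partial_ta^2_{\nu j})$. Each of the pairs
$$
A_\nu=\lambda\mp ib,\qquad3A_\nu^2+1=3(\lambda^2-b^2)+1\mp6i\lambda b
$$
is a basis of $\C$ over $\R$. So (\ref{amp}) determines first $a^2$, then $a^1$, and
then the real function $a^0$. For $a=a^1_{\nu j}$ or $a^2_{\nu j}$ we have
\begin{equation}\label{abound}
|\partial_t^pa|\le Ch_\ell\quad(p\le6),\qquad
|\partial_t^pa|\le(Cp^2\sigma^{\frac12})^ph_\ell\quad(p\ge1).
\end{equation}
We define the real row vector
\begin{equation}\label{fl}
f_\ell=\sum_{\nu,j,\pm}e^{\pm i\omega_jt}c^\pm_{\nu j}\,e_\nu
+\sum_j\Big(a^0_j+\omega_j^2\sum_\nu a^2_{\nu j}\Big)e_j,\qquad
c^\pm_{\nu j}=\frac{(\pm i\omega_j)^3a^1_{\nu j}+\omega_j^4a^2_{\nu j}}{2\epsilon}.
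\end{equation}
Then $\|f_\ell\|_{C^p}\le C_p\epsilon_\ell^{-1}\sigma_\ell^{p+4}h_\ell$. For fixed $\tau$
and large $\ell$ we have $\Pi(2^{\ell-1})\ge2^{c\ell^{3/2}}$. Since
$\frac32>\frac54>\frac98$, the series $f^*=\sum_\ell f_\ell$ converges in every
$C^p(\R)$, uniformly in $U$. Each term depends continuously on $U$.

\medskip
{\bf Step 3. Estimate for one dyadic piece.} We claim that
\begin{equation}\label{block}
\Big|\int f_\ell y\,dt-\int(kH_1^\ell+k^2H_2^\ell)y\,dt\Big|
\le C\sigma^{-\frac12}2^{C\ell}h_\ell\,e^{-c2^{-\ell}|k|}\|y\|_k .
\end{equation}
Call a term {\it negligible} if it obeys this bound. By the equation,
$|\partial_t^py|\le C\langle k\rangle^pe^{-c_0|k|t}\|y\|_k$ on $[0,2]$ for $p\le3$. We use
one half of this exponential to absorb powers of $k$, by
\begin{equation}\label{pow}
|k|^pe^{-c_0|k|t/2}\le(Cp2^\ell)^p,\qquad t\in I_\ell,\quad p\ge1 .
\end{equation}
Let $M=3(m+\ell+6)$. If $\tau$ is large, (\ref{abound}) and (\ref{pow}) give, for all
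$\ell$ and all $n\le M+2$,
\begin{equation}\label{Sn}
|S\,a|\,e^{-c_0|k|t/2}\le C\sigma^{\frac{3n}5}h_\ell .
\end{equation}
Here $S$ is any homogeneous polynomial of degree $n$ in $(D_\nu,k)$ with coefficients
bounded by $C^n$.

The $S_{n,\nu}$ are the coefficients in the expansion of
$((D_\nu+i\omega)^2-k^2)^{-1}$ in powers of $(i\omega)^{-1}$. Therefore
$$
G_\nu=\sum_{j,\pm}e^{\pm i\omega_jt}\sum_{n=0}^M(\pm i\omega_j)^{-2-n}
S_{n,\nu}c^\pm_{\nu j}
$$
satisfies $(D_\nu^2-k^2)G_\nu=\sum_{j,\pm}e^{\pm i\omega_jt}c^\pm_{\nu j}+r_\nu$. The
remainder $r_\nu$ consists of terms
$e^{\pm i\omega_jt}\omega_j^{-n}Sc^\pm_{\nu j}$ with $S$ of degree $n=M+1$ or $M+2$. By
(\ref{Sn}) and $\epsilon^{-1}\le\sigma^{m+1+\ell}$,
$$
|r_\nu|e^{-c_0|k|t/2}\le C\epsilon^{-1}\sigma^{4-2M/5}h_\ell\le C\sigma^{-1}h_\ell ,
$$
so $\int r_\nu y_\nu dt$ is negligible. The $\nu$-th row of $U$ vanishes, and hence
$((\partial_t+kA_\nu)^2-k^2)y_\nu=(Q^0y)_\nu$. Integrating by parts, we see that the
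first sum in (\ref{fl}) contributes
$$
\sum_\nu\int G_\nu\,(Q^0y)_\nu\,dt
$$
to $\int f_\ell y\,dt$, up to a negligible term.

On $I_\ell$ only the terms of (\ref{Q0}) with index $\ell'$, $|\ell'-\ell|\le4$, are
present, and for them $\epsilon_{\ell'}\le C2^\ell\epsilon$. We treat the terms of $G_\nu$
according to $n$.
\begin{itemize}
\item For $n\ge7$, (\ref{Sn}) gives the factor $2^\ell\sigma^{2-2n/5}$. The sum of these
terms is negligible.
\item For $3\le n\le6$, the first bound in (\ref{abound}) and (\ref{pow}) give the factor
$2^{7\ell}\sigma^{2-n}$. These terms are negligible as well.
\item For $n\le2$ the amplitudes carry at most the factor $\sigma^2$. The frequencies
$\pm\omega_{\ell j}\pm\omega_{\ell'j'}$ have modulus at least $\sigma/2$, unless
$(\ell',j')=(\ell,j)$ and the signs are opposite. Three integrations by parts, with
the first bound in (\ref{abound}), show that the terms of non-zero frequency are
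negligible.
\end{itemize}
There remain the terms of frequency zero with $n\le2$. Since
$\widetilde\phi(2^\ell t)=1$ on $I_\ell$, their sum is
$$
\sum_{\nu,j}\int\big(-\omega_j^2a^2_{\nu j}+S_{1,\nu}a^1_{\nu j}
+S_{2,\nu}a^2_{\nu j}\big)y_j\,dt .
$$
Adding the contribution of the second sum in (\ref{fl}) and using (\ref{amp}), we obtain
(\ref{block}).

\medskip
{\bf Step 4. Summation.} By (\ref{moll}) we may replace $H_i^\ell$ by $\phi_\ell H_i$ in
(\ref{block}). By (\ref{Pi2}) with $t=2^{1-\ell}$,
$$
|\Pi(k)|\sum_\ell\sigma_\ell^{-\frac12}2^{C\ell}h_\ell e^{-c2^{-\ell}|k|}
\le C_p\langle k\rangle^{-p}\sum_\ell\sigma_\ell^{-\frac12}2^{(C+11+p)\ell}
\le C_p\tau^{-\frac12}\langle k\rangle^{-p}.
$$
Also $|\Pi(k)|e^{-c|k|}\le C_p\langle k\rangle^{-p}$ by (\ref{Pi2}) with $t=1$. Together
with (\ref{H}), this proves (\ref{main}) for $f^*$.

Let $\Psi$ be the real matrix solution of $\Psi''=Q\Psi$ with $\Psi=I$ for $t\ge T$. It is
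close to $I$ on $[0,T]$, and (\ref{main}) at $k=0$ gives
$|\int f^*\Psi\,dt|\le C\tau^{-1/2}$. Take a real $\chi_2\in C_0^\infty(\frac12,1)$ with
integral one and set
$$
f=f^*-\Big(\int f^*\Psi\,dt\Big)\Big(\int\chi_2\Psi\,dt\Big)^{-1}\chi_2 .
$$
Then B) and C) hold. The correction changes $\int fy\,dt$ by
$O(\tau^{-1/2}e^{-c|k|}\|y\|_k)$, so A) is preserved. $\blacksquare$

\section{Proof of the key proposition}

We write $\Sigma(\phi_1,\phi_2)=\{\frac12+re^{i\phi};\ r>0,\ \phi_1<\phi<\phi_2\}$. With
$\vartheta=\arctan(1/b)$ we set
$$
\Sigma_0=\Sigma(-\vartheta,\vartheta),\quad
\Sigma_+=\Sigma(-\vartheta,\tfrac\pi2),\quad
\Sigma_+^{\rm in}=\Sigma(-\vartheta,0),\quad
\Sigma_+^{\rm out}=\Sigma(0,\tfrac\pi2).
$$
The sectors with subscript $-$ are the complex conjugates of those with subscript $+$.
The ray $\gamma_0=[\frac12,\infty)$ divides $\Sigma_\pm$ into $\Sigma_\pm^{\rm in}$ and
$\Sigma_\pm^{\rm out}$. Note that $\re k\ge0$ and $\re(\mu_\mp k)\ge0$ on $\Sigma_\pm$.

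For a ray $\gamma$ let $L^2_s(\gamma)=L^2(\gamma,|k|^{2s}|dk|)$. The Hardy space
$\mathcal H^s(\Sigma)$ consists of the holomorphic functions whose $L^2_s$ norms on the
rays of $\Sigma$ are bounded. We norm it by the boundary values. We use the modified
Cauchy integral
$$
\mathcal C_\gamma g(k)=\frac1{2\pi i}\int_\gamma
\frac{e^{-(\log k-\log k')^2}}{k'-k}\,g(k')\,dk'.
$$
The Cauchy and Plemelj formulae hold for this kernel. It is bounded from $L^2_s$ to
$\mathcal H^s$ for all $s\ge0$ simultaneously (Proposition \ref{Cauchy}). Finally we set
$$
\mathcal L_\pm(p,q)(k)=\int\big(p(t)e^{-2kt}+q(t)e^{-2\mu_\mp kt}\big)dt,\qquad
E_\pm(k)=e^{-2\pi k/b}(1-e^{\pm2\pi ik}).
$$
The function $E_\pm$ is bounded on $\Sigma_\pm$ and vanishes at the integers. On
$\gamma_0$ we have $|E_+/E_-|=1$.

\begin{proposition}\label{ric}
Let $Q\in H^m_T$ have small norm. There exist $6\times3$ matrices $\psi_\pm^{\rm in}$,
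for $k\in\overline{\Sigma}_0$, and $\psi_\pm^{\rm out}$, for $k$ in the closure of
$\Sigma_\pm^{\rm out}$, whose columns are regular solutions to (\ref{ode}). They are
continuous in $(k,Q)$, with the $C^0$ norm for $Q$, are holomorphic in $k$ in the
interior, and have the following properties.\\
{\bf A)} The columns of $\psi_+^{\rm in},\psi_-^{\rm in}$ span the regular solutions. On
$\gamma_0$ we have
$$
\psi_\pm^{\rm out}=\psi_\pm^{\rm in}+\psi_\mp^{\rm in}K_\pm,\qquad
|K_\pm(k)|\le C|k|^{-1}\|Q\|_{H^m}.
$$
{\bf B)} For $y=e^{-\lambda kt}\psi^{\rm in}_\pm$ and for
$y=e^{-\lambda kt}\psi^{\rm out}_\pm$ we have $\|y\|_k\le C$ and
$$
\mathcal B_k(y)=-\mathcal L_\pm(d_\pm Q_{\pm\pm},\,d_\mp Q_{\mp\pm})(k)
+O(|k|^{-m-1}\|Q\|_{H^m}^2).
$$
If in addition $Q\in H^s_T$ with real $s>m$, the remainder is $O(|k|^{-s-1})$, with a
constant depending on $Q$ and $s$.
\end{proposition}

{\bf Proof.} Define $\alpha,\beta$ by $\psi=\alpha+\beta$ and
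$(\partial_t-ikJ)\psi=k(\beta-\alpha)$. Regularity means $\beta(T)=0$, and
$\mathcal B_k(y)=2k\,d\beta(0)$. The vector $X=(\alpha_+,\alpha_-,\beta_+,\beta_-)$ satisfies
$$
X'=k\Xi X+k^{-1}\mathcal QX,\quad
\Xi=\mathrm{diag}(-\mu_-,-\mu_+,\mu_+,\mu_-),\quad
\mathcal Q=\frac12\begin{pmatrix}-Q&-Q\\Q&Q\end{pmatrix}.
$$
We split the components of $X$ into two groups $X_1,X_2$. On $\Sigma_0$ we take
$X_1=\alpha$, and on $\Sigma_\pm^{\rm out}$ we take $X_1=\alpha_\pm$. In each case
$\re k(\Xi_i-\Xi_j)\ge0$ and $\Xi_i\ne\Xi_j$ for $i$ in the second group and $j$ in the
first. The relation $X_2=R(t)X_1$, with $R(T)=0$, is preserved by the system if
\begin{equation}\label{R}
R_{ij}(t)=-\frac1k\int_0^Te^{-k(\Xi_i-\Xi_j)t'}\,\Theta_{ij}(t+t')\,dt',\quad
\Theta=\mathcal Q_{21}+\mathcal Q_{22}R-R\mathcal Q_{11}-R\mathcal Q_{12}R .
\end{equation}
The convolution kernels have $L^1$ norm at most $T$, and $H^s(\R)$ is an algebra. So, if
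$\|Q\|_{H^s}\le c_s|k|$, the contraction principle gives a solution with
$\|R\|_{H^s}\le C_s|k|^{-1}\|Q\|_{H^s}$. This applies for $s=m$ and all $k$ considered. If
$Q\in H^s_T$ with $s>m$, it applies for large $|k|$ and gives the same solution. The
equation is also a contraction in $C^0$, which yields the dependence on $k$ and $Q$.

For $\varphi\in H^s_T$ and $\re w\ge0$, the Paley--Wiener theorem applied to
$e^t\varphi$ gives $|\int e^{-wt}\varphi\,dt|\le C_s|w|^{-s}\|\varphi\|_{H^s}$. We apply
this to $\Theta-\mathcal Q_{21}$, whose norm in $H^s_T$ is
$O(|k|^{-1}\|Q\|^2_{H^s})$, and obtain
\begin{equation}\label{R0}
R_{ij}(0)=-\frac1k\int e^{-k(\Xi_i-\Xi_j)t}(\mathcal Q_{21})_{ij}\,dt
+O(|k|^{-s-2}\|Q\|_{H^s}^2).
\end{equation}
Take the matrix solution with $X_2=RX_1$ and $X_1(0)=I$. On $\Sigma_0$ it defines
$(\psi_+^{\rm in},\psi_-^{\rm in})$, and on $\Sigma_\pm^{\rm out}$ it defines
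$\psi_\pm^{\rm out}$. Assertion A) follows, with $K_\pm$ equal to the value
$\alpha_\mp(0)$ for $\psi_\pm^{\rm out}$. The formula in B) follows from (\ref{R0}).

Gronwall's inequality gives $|X|\le C$ on $\Sigma_0$, where $\re(\lambda k)\ge c_0|k|$. On
$\Sigma_\pm^{\rm out}$ it gives $|X|\le C|e^{-\mu_\mp kt}|$, and there
$\re(\lambda+\mu_\mp)k\ge b|k|$. Hence $\|y\|_k\le C$. $\blacksquare$

\medskip
{\bf Proof of Proposition \ref{key}.} Let
$Y^s=\mathcal H^s(\Sigma_+)\times\mathcal H^s(\Sigma_-)$, where the functions take values in
row vectors of length three. Let $\tau$ be large, and let $g=(g_+,g_-)$ belong to the ball
$\|g\|_{Y^m}\le\tau^{-1/4}$. By Proposition \ref{inv} in Section 5,
\begin{equation}\label{lin}
g_\pm=\mathcal L_\pm(p_\pm,q_\pm)+E_\pm\eta_\pm,
\end{equation}
where $p_\pm,q_\pm\in H^m_T$ and $\eta\in Y^m$ depend linearly and boundedly on $g$. Since
$d_\pm=(1,i,0)$, there is a unique real $U\in\mathcal U$ with
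$$
d_\pm U_{\pm\pm}=p_\pm,\qquad d_\mp U_{\mp\pm}=q_\pm .
$$
Let $Q=Q^0+U$ and $f$ be as in Proposition \ref{source}. Then
$\|Q\|_{H^m}\le C\tau^{-1/4}$, and $dQ=dU$.

Define $F_\pm$ to be equal to $F_\pm^{\rm in}$ on $\Sigma_\pm^{\rm in}$ and to
$F_\pm^{\rm out}$ on $\Sigma_\pm^{\rm out}$, where
$$
F_\pm^{\rm in/out}(k)=\frac{\Pi(k)}k\int f\,\psi_\pm^{\rm in/out}e^{-\lambda kt}dt .
$$
By (\ref{main}) and Proposition \ref{ric},
\begin{equation}\label{F}
F_\pm=-\mathcal L_\pm(p_\pm,q_\pm)+r_\pm,\qquad|r_\pm(k)|\le C\tau^{-\frac12}|k|^{-m-1},
\end{equation}
and
\begin{equation}\label{jump}
F_\pm^{\rm out}-F_\pm^{\rm in}=F_\mp^{\rm in}K_\pm\quad\mbox{on }\gamma_0 .
\end{equation}

We shall arrange that $F_\pm$ is a multiple of $E_\pm$. To match the jump (\ref{jump}),
we define $\zeta_\pm$ on $\Sigma_\pm\setminus\gamma_0$ by
\begin{equation}\label{zeta}
\zeta_\pm=\eta_\pm\pm\mathcal C_{\gamma_0}\Big(\frac{E_\mp}{E_\pm}\,
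\zeta_\mp^{\rm in}K_\pm\Big).
\end{equation}
Here $\gamma_0$ is oriented to the right, and $\zeta_\pm^{\rm in}$ is the boundary value on
$\gamma_0$ from $\Sigma_\pm^{\rm in}$. Since $K_\pm=O(\tau^{-1/4})$, the resulting equation for
$\zeta^{\rm in}$ is solved by a Neumann series in $L^2_m(\gamma_0)$. The difference
$\zeta_\pm-\eta_\pm$ has norm $O(\tau^{-1/2})$ in $\mathcal H^m$ of both halves of
$\Sigma_\pm$. By the Plemelj formula, the pair $E_\pm\zeta_\pm$ satisfies (\ref{jump}).

Now we set
$$
(\mathcal Tg)_\pm=\mathcal C_{\partial\Sigma_\pm}\big(r_\pm-E_\pm(\zeta_\pm-\eta_\pm)\big).
$$
Then $\|\mathcal Tg\|_{Y^m}\le C\tau^{-1/2}$, so $\mathcal T$ maps our ball into itself.

The map $\mathcal T$ is weakly sequentially continuous. Indeed, let $g_n\to g$ weakly. Then
$U_n\to U$ in $C^{m-1}$, and hence $f_n\to f$ uniformly. The corresponding $r_\pm$ converge
pointwise, and therefore in $L^2_m$ by (\ref{F}). The $K_\pm$ converge locally uniformly and
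are $O(1/|k|)$, so they converge uniformly on $\gamma_0$. Thus the operators in (\ref{zeta})
converge in norm, and the $\zeta_\pm-\eta_\pm$ converge weakly. The ball is weakly compact and
metrizable, and the Schauder--Tychonoff theorem gives a fixed point $g=\mathcal Tg$.

\medskip
{\it The identity (\ref{mom}).} Set $\Phi_\pm=F_\pm-E_\pm\zeta_\pm$. By (\ref{lin}) and (\ref{F}),
$$
\Phi_\pm=-g_\pm+r_\pm-E_\pm(\zeta_\pm-\eta_\pm),
$$
so that $\mathcal C_{\partial\Sigma_\pm}\Phi_\pm=-g_\pm+(\mathcal Tg)_\pm=0$. The pair $\Phi_\pm$
satisfies (\ref{jump}). Adding the Cauchy formulae for the two halves of $\Sigma_\pm$, we obtain
$$
\Phi_\pm=\pm\,\mathcal C_{\gamma_0}(\Phi_\mp^{\rm in}K_\pm).
$$
Since $K_\pm$ is small, this forces $\Phi_\pm=0$. Hence
$F_\pm^{\rm in}/E_\pm=\zeta_\pm^{\rm in}$ is locally square integrable on $\gamma_0$. As
$F_\pm^{\rm in}$ is continuous, it vanishes at the zeros $k=1,2,\dots$ of $E_\pm$. By
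Proposition \ref{ric} A) this is (\ref{mom}) for $k\ge1$. The case $k=0$ is Proposition
\ref{source} B).

\medskip
{\it Smoothness.} We now keep $\tau$ fixed. Suppose that $g\in Y^s$ for some $s\ge m$. The
operators in Proposition \ref{inv} do not depend on $s$, so $Q\in H^s_T$ and $\eta\in Y^s$. By
Proposition \ref{ric} B) and (\ref{main}), $r_\pm=O(|k|^{-s-1})$, and hence
$r_\pm\in L^2_{s+1/4}(\partial\Sigma_\pm)$. Since $K_\pm=O(1/|k|)$, iterating (\ref{zeta}) gives
first $\zeta^{\rm in}\in L^2_s(\gamma_0)$ and then
$\zeta_\pm-\eta_\pm\in L^2_{s+1}(\partial\Sigma_\pm)$. Therefore $g=\mathcal Tg\in Y^{s+1/4}$. It
follows that $Q\in H^s_T$ for every $s$.

\medskip
{\it Non-triviality.} Apply (\ref{main}) with $k=1$ to the solution with $y(0)=0$,
$y'(0)=e_1^t$. We obtain $\Pi(1)\int fy\,dt=1+O(\tau^{-1/2})$, so $f\not\equiv0$. Finally
$\|Q\|_{H^m}\le C\tau^{-1/4}<\varepsilon$ for large $\tau$. $\blacksquare$

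\section{Appendix}

We prove here the three auxiliary results used above. The facts on Hardy spaces which we need
(boundary values, the Cauchy formula, boundedness of the Cauchy integral between rays, and the
Paley--Wiener theorem) are classical; see \cite{Du,Dz}.

\begin{proposition}\label{Pi}
Uniformly in $\tau\ge1$, for $\delta>0$ and $a>0$ we have
\begin{align}
&c_\delta\Pi(|\zeta|)\le|\Pi(\zeta)|\le\Pi(|\zeta|),&&|\arg\zeta|\le\pi-\delta,\label{Pi1}\\
&\Pi(r)e^{-art}\le C_at^{-1}\Pi(1/t),&&r\ge0,\quad0<t\le1.\label{Pi2}
\end{align}
\end{proposition}

{\bf Proof.} For $|\arg w|\le\pi-\delta$ we have
$|1+w|\ge(1+|w|)\exp(-C_\delta\min(|w|,|w|^{-1}))$. Since $\kappa_{j+1}\ge2\kappa_j$, the sum of
these minima over $w=\zeta/\kappa_j$ is at most $4$. This gives (\ref{Pi1}).

For (\ref{Pi2}) we may assume $v=rt\ge1$. The number $n$ of the $\kappa_j\le1/t$ is at most
$1+(\log_2(1/t))^{1/2}$, and
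$$
\frac{\Pi(v/t)}{\Pi(1/t)}\le v^n\prod_{j\ge0}(1+2^{-j}v)\le C_av^ne^{av/2}.
$$
It remains to note that $v^ne^{-av/2}\le(2n/a)^n\le C_a/t$. $\blacksquare$

\begin{proposition}\label{Cauchy}
Let a ray $\gamma$ and an open sector $\Sigma$ have vertex $\frac12$ and be disjoint, and let
their closures avoid $(-\infty,0]$. Then
$\mathcal C_\gamma:L^2_s(\gamma)\to\mathcal H^s(\Sigma)$ is bounded for every $s\ge0$.
\end{proposition}

{\bf Proof.} The function $(k/k')^se^{-(\log k-\log k')^2}$ is bounded, and it equals
$1+O(|k-k'|/|k|)$ near $k=k'$. Hence $k^s\mathcal C_\gamma k^{-s}$ differs from the ordinary
Cauchy integral by an operator whose kernel is $O((|k|+|k'|)^{-1})$. By Hilbert's inequality
this operator is bounded between the $L^2$ spaces of the rays, uniformly in the rays.
$\blacksquare$

\begin{proposition}\label{inv}
There is a linear map $g\mapsto(p,q,\eta)$, bounded from $\mathcal H^s(\Sigma_\pm)$ to
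$H^s_T\times H^s_T\times\mathcal H^s(\Sigma_\pm)$ for every $s\ge0$, such that
$g=\mathcal L_\pm(p,q)+E_\pm\eta$.
\end{proposition}

{\bf Proof.} By symmetry it suffices to consider $\Sigma_+$ and scalar functions. We write
$\mu=\mu_-$. The Cauchy formula splits $g$ into the integrals over the two boundary rays. By
Proposition \ref{Cauchy}, these belong to $\mathcal H^s$ of the half-planes $\re k>\frac12$ and
$\re\mu(k-\frac12)>0$, respectively. The Paley--Wiener theorem gives
$g=\mathcal L_+(p_0,q_0)$, where $e^{-t}p_0$ and $e^{-\mu t}q_0$ are in $H^s(\R)$ and are
supported in $[0,\infty)$.

Let $\chi$ be smooth, equal to one for $t\le T_1=\pi/b+1$ and to zero for $t\ge T$. The numbers
$$
v_n=\mathcal L_+\big((1-\chi)p_0,(1-\chi)q_0\big)(n),\qquad n=1,2,\dots,
$$
satisfy $|v_n|\le Ce^{-2nT_1}\|g\|_{\mathcal H^0}$. Choose $\varrho$ with
$e^{-2T_1}<\varrho<e^{-2\pi/b}$. Then
$$
v_n=\frac1{2\pi i}\int_{|z'|=\varrho}(z')^n\,\mathcal V(z')\,dz',\qquad
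\mathcal V(z')=\sum_{l\ge1}v_l(z')^{-l-1}.
$$

The segment $z=e^{-2t}$ and the spiral $z=e^{-2\mu t}$, $0\le t\le\pi/b$, have the same end
points $z_1=1$ and $z_2=e^{-2\pi/b}$. They bound a Jordan domain $\mathcal O$ which contains
$\{|z|\le\varrho\}$. Its angles at $z_1$ and $z_2$ are $\arctan b$ and $2\pi-\arctan b$, both less
than $2\pi$. So there are branches and unimodular constants $c_1,c_2$ such that
$\re\,c_j(z-z_j)^{-1/4}\ge c|z-z_j|^{-1/4}$ in $\mathcal O$ near $z_j$. The function
$$
w(z)=\exp\big(-c_1(z-z_1)^{-\frac14}-c_2(z-z_2)^{-\frac14}\big)
$$
is holomorphic and non-zero in $\mathcal O$. It is smooth on both arcs and vanishes to infinite
order at their ends. We insert
$$
(z')^n=\frac1{2\pi i}\int_{\partial\mathcal O}\frac{z^nw(z)}{w(z')(z-z')}\,dz
$$
into the formula for $v_n$ and parametrize the arcs by $t$. This gives
$v_n=\mathcal L_+(p_1,q_1)(n)$. Here $p_1,q_1\in C^\infty(\R)$ are supported in $[0,\pi/b]$, and
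each of their derivatives is bounded by a constant times $\|g\|_{\mathcal H^0}$.

Set $p=\chi p_0+p_1$ and $q=\chi q_0+q_1$. Then
$g-\mathcal L_+(p,q)\in\mathcal H^s(\Sigma_+)$ vanishes at $k=1,2,\dots$, which are the zeros of
$E_+$ in $\Sigma_+$ and are simple. Hence $\eta=(g-\mathcal L_+(p,q))/E_+$ is holomorphic. From
$$
E_+(k)=e^{-2\pi k/b}(1-e^{2\pi ik})=e^{-2\pi\mu k/b}(e^{-2\pi ik}-1)
$$
we see that $|E_+|\ge c$ on $\partial\Sigma_+$, and that $|E_+|\ge ce^{-C|k|}$ outside small discs
around the integers.

The opening of $\Sigma_+$ is less than $\pi$. Let $\phi_0$ be the direction of its bisector, and
take $a>1$ close to $1$. For every $\epsilon>0$ the function
$\eta\exp(-\epsilon(e^{-i\phi_0}(k-\frac12))^a)$ belongs to $\mathcal H^s(\Sigma_+)$, and its
boundary norm is at most $C_s\|g\|_{\mathcal H^s}$. Letting $\epsilon\to0$ completes the proof.
$\blacksquare$

\end{document}
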